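\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\Tr{\mathop{\rm Tr}\nolimits}
\newcommand\tr{\mathop{\rm tr}\nolimits}
\newcommand\Pf{\mathop{\rm Pf}\nolimits}
\newcommand\e{{\rm e}}

\begin{document}

\begin{center}
{\bf ONE-LOOP EFFECTIVE LAGRANGIAN IN A CONSTANT\\
ELECTROMAGNETIC FIELD TO ALL ORDERS IN THE\\
LORENTZ- AND CPT-VIOLATING AXIAL VECTOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
The one-loop effective lagrangian of a massive fermion in a constant
electromagnetic field and a constant axial vector $b$ of arbitrary
orientation is obtained to all orders in both backgrounds. It is an explicit
convergent series in the number of chirality flips. The series applies to all
real Euclidean backgrounds. In Minkowski space-time it applies to non-null
fields of any strength when $b$ is below a stated fraction of the mass. The
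term of order $b^4$ is reduced to one integral of elementary functions. For a
nondegenerate Euclidean field we prove a sharp lower bound on the spectrum,
and we show that the Chern-Simons current of the heat kernel regularization
has no corrections in $b$ or in the field strength.
\end{abstract}

\noindent
PACS numbers: 11.30.Cp, 11.30.Er, 11.15.Tk, 12.20.Ds

\noindent
Keywords: Effective action; Chern-Simons term; Heat kernel;
Heisenberg-Euler lagrangian

\vspace{1cm}

A constant vector $k^\mu$ can enter the action of the electromagnetic field
through the Chern-Simons term $-k^\mu\int d^4x\,A^\nu\widetilde F_{\mu\nu}$.
This term breaks Lorentz and CPT symmetry but leaves the field equations gauge
invariant \cite{CFJ}. Its counterpart in the fermion sector is the constant
axial vector $b^\mu$ in the lagrangian \cite{CK}
\begin{equation}
L=\bar\psi\bigl(i\widehat\partial-e\widehat A+\widehat b\gamma^5-m\bigr)\psi ,
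\qquad \widehat b=\gamma^\mu b_\mu .
\label{lag}
\end{equation}
The problem is to find how the effective action, obtained by integrating out
$\psi$, depends on $b$.

Sitenko \cite{Si} computed its two leading terms with a heat kernel cutoff.
They are the logarithmically divergent Maxwell term and a Chern-Simons term
with $k^\mu=e^2b^\mu/4\pi^2$, the latter from the part of the current that is
linear in $b$ and in $F$. Other prescriptions give zero \cite{CG} or other
finite values \cite{JK,PV,CC}, and the coefficient is now understood to depend
on the regularization \cite{Ja}.

Less is known about the rest of the action, even for constant $F$, where the
answer at $b=0$ is the Heisenberg-Euler lagrangian \cite{HE}. Sitenko and
Rulik \cite{SR} observed that the early closed expressions for the propagator
miss the proper time evolution of the Dirac matrices. They obtained the
lagrangian for a general constant field through order $b^2$. Results to all
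orders in $b$ for a massive fermion are known when $F^{\mu\nu}b_\nu=0$, since
the Landau levels then decouple. Frolov, Zhukovsky and Klimenko \cite{FZK}
treated ${\bf b}$ parallel to a magnetic field. Copinger, Hattori and Yang
\cite{CHY} treated a magnetic field with purely timelike $b$, an electric
field with transverse ${\bf b}$, and also the massless theory. The closed forms of
Ref.~\cite{PS} rest on restricting the operator $b\cdot\Pi$ to special sectors
or on treating it as a number. Other recent extensions of the Heisenberg-Euler
lagrangian are expansions in the Lorentz-violating coefficients \cite{rec}. We
know of no solution beyond order $b^2$ for general $F$ and $b$.

This Letter gives such a solution. The heat kernel is found in
Eqs.~(\ref{K}) and (\ref{Z}), and the renormalized lagrangian in
Eq.~(\ref{Lren}). The spectral bound (\ref{gap}) makes the Euclidean formulas
valid for arbitrarily large $b$. It also leads to Eq.~(\ref{J}), which
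evaluates the regularized current of Ref.~\cite{Si} exactly. The $b^4$ term
and the corresponding rate of vacuum decay are given in Eqs.~(\ref{L4}) and
(\ref{ImL}).

The tools are borrowed. Expansions in the number of flips of a two-level
system are standard in the Kondo and spin-boson problems \cite{AY}, and series
of this kind are known for the heat kernel of the Rabi model \cite{RW}.
Positivity arguments for the ground state of that model appear in
Ref.~\cite{HH}. The functions $G$ and $A_\pm$ below are built from the
worldline Green functions in a constant field \cite{RSS}, which have been
applied to amplitudes with one and two axial vertices \cite{GS}.

\medskip
We begin in Euclidean space, with hermitian $\gamma_\mu$, real $F_{\mu\nu}$
and $b_\mu$, and $m>0$. The Dirac operator of (\ref{lag}) is
\begin{equation}
D=i\widehat\Pi+V+m,\qquad V=i\widehat b\gamma_5,\qquad
\Pi_\mu=-i\partial_\mu+eA_\mu,\qquad [\Pi_\mu,\Pi_\nu]=-ieF_{\mu\nu}.
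\end{equation}
Here $V^\dagger=V$, $V^2=b^2$ and $i[V,\widehat\Pi]=2\gamma_5\,b\cdot\Pi$.
Therefore
\begin{equation}
H\equiv D^\dagger D=(\Pi+\gamma_5b)^2+\Sigma+m^2+2mV,\qquad
\Sigma=-\frac i2\,eF_{\mu\nu}\gamma_\mu\gamma_\nu .
\label{H}
\end{equation}
Let $P$ be the reflection $\Pi\to-\Pi$, acting trivially on spinor indices.
Then $D^\dagger=PDP$ and $DD^\dagger=PHP$.

An orthogonal transformation brings the backgrounds to the form
\begin{equation}
eF_{12}=f_1\ge0,\qquad eF_{34}=f_2\ge0,\qquad b=(\beta_1,0,\beta_2,0),\qquad
\beta_j\ge0,
\end{equation}
with the other independent components of $F$ equal to zero. We put
$u_j=\beta_j^2$, so that $b^2=u_1+u_2$. With $S_1=-i\gamma_1\gamma_2$ and
$S_2=-i\gamma_3\gamma_4$ we have $\Sigma=f_1S_1+f_2S_2$. Our conventions are
$\gamma_5=S_1S_2$, $\varepsilon_{1234}=1$ and
$\widetilde F_{\mu\nu}=\frac12\varepsilon_{\mu\nu\rho\omega}F_{\rho\omega}$.

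The pairs $(X_1,Y_1)=(\Pi_1,\Pi_2)$ and $(X_2,Y_2)=(\Pi_3,\Pi_4)$ obey
$[X_j,Y_j]=-if_j$. If $f_j>0$, the pair is an oscillator, and the diagonal
matrix element of a function of $X_j,Y_j$ is $f_j/2\pi$ times its oscillator
trace. If $f_j=0$, it is the integral with measure $dX_jdY_j/(2\pi)^2$. We
write $\tr$ for the spinor trace, $\Tr$ for the trace over both oscillators
and spin, and $\rho=f_1f_2/4\pi^2$.

\medskip
Our first task is to compute
\begin{equation}
K_+(s)=\tr\langle x|\e^{-sH}|x\rangle,\qquad
K_-(s)=\tr\gamma_5\langle x|\e^{-sH}|x\rangle .
\end{equation}
Write $H=H_0+2mV$. The operator $H_0$ preserves chirality and $V$ flips it. We
expand in $V$ while keeping the $b$ dependence of $H_0$ exact:
\begin{equation}
\e^{-sH}=\sum_{N=0}^\infty(-2m)^N\!\!\int\limits_{0<\tau_1<\dots<\tau_N<s}
\!\!d^N\tau\;\e^{-(s-\tau_N)H_0}V\cdots V\e^{-(\tau_2-\tau_1)H_0}V
\e^{-\tau_1H_0}.
\label{dyson}
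\end{equation}
By H\"older's inequality the trace norm of the $N$-th term is at most
$(2m|b|s)^N/N!$ times that of $\e^{-sH_0}$. If some $f_j$ vanishes, this holds
at fixed momenta and the bound is integrable. Traces may thus be taken term by
term, and only $N=2n$ contributes.

Fix the initial chirality $\epsilon=\pm1$. The chirality at proper time $\tau$
is $\chi(\tau)=\epsilon(-1)^l$ for $\tau_l<\tau<\tau_{l+1}$, where $\tau_0=0$
and $\tau_{2n+1}=s$. Each term is then the product of $\e^{-sm^2}$, an orbital
factor for each plane, and a spin factor.

The orbital factor describes the oscillator $(X+\chi(\tau)\beta)^2+Y^2$, which
is driven by the source $2\beta\chi(\tau)X$. We suppress the index $j$ for the
moment. The undriven oscillator has the partition function $1/(2\sinh fs)$
and, for $0\le\tau\le s$, the correlator
\begin{equation}
\langle X(\tau)X(0)\rangle=\frac f2\,\frac{\cosh f(s-2\tau)}{\sinh fs}
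=\frac{f^2s}2\sum_{p\in\mathbb Z}\frac{\e^{2\pi ip\tau/s}}{\pi^2p^2+f^2s^2}.
\label{corr}
\end{equation}
Let $\chi_p=s^{-1}\int_0^sd\tau\,\chi(\tau)\,\e^{-2\pi ip\tau/s}$, so that
$\sum_p|\chi_p|^2=1$. The Gaussian average of the source gives the exponent
$\beta^2s\sum_p|\chi_p|^2f^2s^2/(\pi^2p^2+f^2s^2)$, and the constant term of
the hamiltonian adds $-\beta^2s$. The two planes together yield
\begin{equation}
\frac{f_1f_2\;\e^{\Phi}}{16\pi^2\sinh f_1s\,\sinh f_2s},\qquad
\Phi=-s\sum_{j=1,2}u_j\sum_{p\ne0}|\chi_p|^2\,
\frac{\pi^2p^2}{\pi^2p^2+f_j^2s^2}.
\label{Phi}
\end{equation}
For $f_j=0$ the Gaussian momentum integral gives the limit of the same
expression. Note that $\Phi\le0$ and that $\Phi$ does not depend on
$\epsilon$.

Integration by parts gives
$\chi_p=(\epsilon/\pi ip)\sum_l(-1)^l\e^{-2\pi ip\tau_l/s}$ for $p\ne0$. Using
$\sum_{l=1}^{2n}(-1)^l=0$ and the sum in (\ref{corr}), we obtain
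\begin{equation}
\Phi=2\sum_{l<l'}(-1)^{l+l'}G(\tau_{l'}-\tau_l),\qquad
G(\tau)=\sum_{j}u_j\,\frac{\cosh f_js-\cosh f_j(s-2\tau)}{f_j\sinh f_js}.
\label{G}
\end{equation}

Since the orbital factor is the same for both values of $\epsilon$, the two
spin factors add up to a full Dirac trace. The matrices $\gamma_5$ in the
vertices cancel in pairs, and the sum is
\begin{equation}
\tr\bigl[\Gamma\,\e^{-s\Sigma}\,\widehat b(\tau_{2n})\cdots
\widehat b(\tau_1)\bigr],\qquad
\widehat b(\tau)=\e^{\tau\Sigma}\,\widehat b\,\e^{-\tau\Sigma},
\label{spin}
\end{equation}
with $\Gamma=1$ for $K_+$ and $\Gamma=\gamma_5$ for $K_-$. Both weights
$\Gamma\e^{-s\Sigma}$ are exponentials of bilinears in the $\gamma_\mu$, up to
a constant factor, and $\widehat b(\tau)$ is linear in the $\gamma_\mu$. By
Wick's theorem, (\ref{spin}) equals $\tr\Gamma\e^{-s\Sigma}$ times the
Pfaffian of the pair contractions.

The traces of the weights are $4\cosh f_1s\cosh f_2s$ and
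$4\sinh f_1s\sinh f_2s$. The matrix $\gamma_1$ reverses only $S_1$, and
$\gamma_3$ reverses only $S_2$. The contractions at separation $\tau$ are
therefore
\begin{equation}
A_+(\tau)=\sum_ju_j\frac{\cosh f_j(s-2\tau)}{\cosh f_js},\qquad
A_-(\tau)=\sum_ju_j\frac{\sinh f_j(s-2\tau)}{\sinh f_js}.
\end{equation}
Collecting the factors and writing $\kappa_j=f_j\coth f_js$, we arrive at
\begin{equation}
K_+(s)=\frac{\kappa_1\kappa_2}{4\pi^2}\,\e^{-sm^2}Z_+(s),\qquad
K_-(s)=\frac{f_1f_2}{4\pi^2}\,\e^{-sm^2}Z_-(s),
\label{K}
\end{equation}
\begin{multline}
Z_\pm(s)=1+\sum_{n=1}^\infty(4m^2)^n\!\!
\int\limits_{0<\tau_1<\dots<\tau_{2n}<s}\!\!d^{2n}\tau\;
\Pf\bigl[A_\pm(\tau_{l'}-\tau_l)\bigr]\\
\times\exp\Bigl[2\sum_{l<l'}(-1)^{l+l'}G(\tau_{l'}-\tau_l)\Bigr].
\label{Z}
\end{multline}
The Pfaffian is that of the antisymmetric $2n\times2n$ matrix with the
displayed entries for $l<l'$. The result is covariant, because $G$ and $A_\pm$
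are quadratic forms in $b$ whose matrices are functions of
$F_{\mu\rho}F_{\rho\nu}$.

We have $|A_\pm|\le b^2$ and $\Phi\le0$, and the Pfaffian has $(2n-1)!!$
terms. Hence the $n$-th term of (\ref{Z}) is at most $(2m^2b^2s^2)^n/n!$ in
modulus. The series converges absolutely for all $s$, $F$ and $b$, and
\begin{equation}
|Z_\pm(s)-1|\le\e^{2m^2b^2s^2}-1 .
\label{Zbound}
\end{equation}

\medskip
To integrate over $s$ we need to know the bottom of the spectrum of $H$. The
elementary bound $H\ge(m-|b|)^2$ holds only for $|b|<m$, and without a field
the gap closes at $|b|=m$. We now prove that it never closes when $f_1f_2>0$.
If $\lambda^2$ is the lowest eigenvalue of $H$, then for every real $b$
\begin{equation}
m\,\e^{-\eta}\le\lambda\le m,\qquad \eta=\frac{u_1}{f_1}+\frac{u_2}{f_2}.
\label{gap}
\end{equation}
By continuity it is enough to consider $u_1u_2>0$.

The first step is to choose a spinor basis in which $\e^{-sH}$ has a positive
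kernel. Put $v=V/|b|$. Take an orthonormal basis $e_1,e_2$ of the subspace
$\gamma_5=1$, and set $e_3=-ve_1$, $e_4=-ve_2$. In terms of Pauli matrices,
\begin{equation}
\Sigma+2mV=-\begin{pmatrix}{\bf w}_+\cdot\boldsymbol\sigma&2m|b|\\
2m|b|&{\bf w}_-\cdot\boldsymbol\sigma\end{pmatrix},\qquad
|{\bf w}_\pm|=|f_1\pm f_2| .
\label{mat}
\end{equation}
A direct trace gives
${\bf w}_+\cdot{\bf w}_-=\frac14\tr(\Sigma v\Sigma v)
=(f_1^2-f_2^2)(u_2-u_1)/b^2$. So either ${\bf w}_-=0$, or the two vectors are
not collinear. In both cases we can rotate $e_1,e_2$ so that ${\bf w}_\pm$
have vanishing second components, with $w_{+,1}>0$ and $w_{-,1}\ge0$. The
off-diagonal entries of (\ref{mat}) are then nonpositive, and they connect all
four basis vectors.

Take the representation $Y_j=if_j\partial/\partial X_j$. On each component
$e_a$ the diagonal part of $H$ is a constant plus two oscillators centred at
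$X_j=\mp\beta_j$. Its heat kernel is strictly positive. Expanding $\e^{-sH}$
in the off-diagonal part shows that all entries of the kernel of $\e^{-sH}$
are strictly positive. The lowest eigenvalue of $H$ is then simple, with a
strictly positive normalized eigenfunction $\psi$ (Theorem XIII.44 of
Ref.~\cite{RS}).

The second step is to bound $\langle\psi,P\psi\rangle$ from below. Let
${\cal C}$ be the closed convex cone generated by the vectors
\begin{equation}
\varphi_\alpha e_a,\qquad
\varphi_\alpha=\exp\Bigl[-\sum_j\frac{(X_j-\alpha_j)^2}{2f_j}\Bigr],\qquad
|\alpha_j|\le\beta_j .
\end{equation}
Evolution for a time $\tau$ with oscillators centred at $c_j=\mp\beta_j$ sends
$\varphi_\alpha$ to a positive multiple of $\varphi_{\alpha'}$, where
$\alpha'_j=c_j+(\alpha_j-c_j)\e^{-2f_j\tau}$. This point again satisfies
$|\alpha'_j|\le\beta_j$. The same expansion as before shows that $\e^{-sH}$
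preserves ${\cal C}$. The ground state is a positive multiple of
$\lim_{s\to\infty}\e^{-s(H-\lambda^2)}\varphi_0e_1$, so it belongs to
${\cal C}$.

For any two of the Gaussians,
\begin{equation}
\frac{\langle\varphi_\alpha,P\varphi_{\alpha'}\rangle}
{\langle\varphi_\alpha,\varphi_{\alpha'}\rangle}
=\exp\Bigl(-\sum_j\frac{\alpha_j\alpha'_j}{f_j}\Bigr)\ge\e^{-\eta}.
\end{equation}
Generators with different $a$ are orthogonal, with or without $P$. By
bilinearity and continuity, $\e^{-\eta}\le\langle\psi,P\psi\rangle\le1$.

The last step uses the operator $Q=PD$. It is self-adjoint, $Q^2=H$, and
$\partial Q/\partial m=P$. Since the ground state of $H$ is simple, we have
$Q\psi=\mu(m)\psi$ with $\mu^2=\lambda^2$, and $\mu$ is differentiable for
$m>0$. The Hellmann-Feynman formula gives
$\mu'(m)=\langle\psi,P\psi\rangle$.

At $m=0$ the operator $H$ has exactly one zero mode $\psi_0$. It is
proportional to $\varphi_{-\beta}$ times the spinor with $S_1=S_2=-1$. Using
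it as a trial vector gives $|\mu(m)|\le m$, so $\mu(0+)=0$. Integrating
$\e^{-\eta}\le\mu'\le1$ from $0$ to $m$ proves (\ref{gap}).

The lower bound is sharp. First order perturbation theory for $Q$ gives
$\lambda/m\to\langle\psi_0,P\psi_0\rangle=\e^{-\eta}$ as $m\to0$.

\medskip
We turn to the CPT-odd part of the effective action, still with $f_1f_2>0$. By
(\ref{gap}) the operator $D$ is invertible for all $b$. The regularized
current, Eq.~(8) of Ref.~\cite{Si}, has the Euclidean form
\begin{equation}
J_\mu(t)=ie\,\tr\gamma_\mu\langle x|D^{-1}\e^{-tDD^\dagger}|x\rangle,
\qquad t>0 .
\end{equation}
The heat operators remain of trace class after multiplication by polynomials
in $\Pi$, so the trace is cyclic. We use
$[\Pi_\nu,D]=eF_{\nu\mu}\gamma_\mu$ and
$D^{-1}\e^{-tDD^\dagger}D=\e^{-tH}$, and then $DD^\dagger=PHP$. This gives
\begin{equation}
eF_{\nu\mu}J_\mu(t)=ie\rho\,\Tr\Pi_\nu\bigl(\e^{-tDD^\dagger}-\e^{-tH}\bigr)
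=-2ie\rho\,\Tr\Pi_\nu\e^{-tH}.
\end{equation}
A shift $\Pi\to\Pi+c$ is a unitary transformation of the oscillators and does
not change $\Tr\e^{-tH}$. Differentiating with respect to $c_\nu$ gives
$\Tr(\Pi_\nu+\gamma_5b_\nu)\e^{-tH}=0$. Therefore
$eF_{\nu\mu}J_\mu=2ie\,b_\nu K_-(t)$.

Since $(eF)^{-1}=-e\widetilde F/f_1f_2$, Eqs.~(\ref{K}) and (\ref{Zbound})
yield
\begin{equation}
J_\mu(t)=-\frac{ie^2}{2\pi^2}\,\widetilde F_{\mu\nu}b_\nu\;\e^{-tm^2}Z_-(t)
\;\mathop{\longrightarrow}_{t\to0_+}\;
-\frac{ie^2}{2\pi^2}\,\widetilde F_{\mu\nu}b_\nu .
\label{J}
\end{equation}
The factor $-i$ belongs to the Euclidean conventions. The coefficient
$e^2/2\pi^2$ is the one in Eq.~(18) of Ref.~\cite{Si}. Thus that lowest order
result is exact in its own regularization, for every nondegenerate constant
field and every real $b$, including $|b|\ge m$.

The limit in (\ref{J}) does not depend on $m$. It therefore cancels in any
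Pauli-Villars combination whose coefficients sum to zero, and the current then
vanishes to all orders in $b$ and $F$. This extends the first order result of
Ref.~\cite{SR}. The two schemes differ by exactly one local term, of the kind
that separates covariant from consistent currents \cite{BZ}.

\medskip
The CPT-even part is $\frac12\ln\det H$, and its density is
$-\frac12\int ds\,s^{-1}K_+(s)$. For small $s$ we have $A_+=b^2+O(s^2)$ and
$\Phi=O(s)$. Hence $Z_+=1+2m^2b^2s^2+O(s^3)$, and
\begin{equation}
\kappa_1\kappa_2Z_+=\frac1{s^2}+\frac{f_1^2+f_2^2}3+2m^2b^2+O(s).
\end{equation}
The first and third terms produce divergences that do not depend on the field.
With the integral cut off at $s=t$, the second produces the Maxwell term of
Ref.~\cite{Si},
$(e^2/48\pi^2)[\ln(tm^2)+\gamma]F_{\mu\nu}F_{\mu\nu}$, where $\gamma$ is
Euler's constant. It is absorbed by the usual charge renormalization.
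Subtracting the three terms, we obtain the main result,
\begin{equation}
{\cal L}=-\frac1{8\pi^2}\int\limits_0^\infty\frac{ds}s\,\e^{-sm^2}
\Bigl[\kappa_1\kappa_2\,Z_+(s)-\frac1{s^2}-\frac{f_1^2+f_2^2}3-2m^2b^2\Bigr],
\label{Lren}
\end{equation}
with $Z_+$ given by (\ref{Z}).

This integral converges for all real Euclidean $F$ and $b$. If $f_1f_2>0$,
then $K_+$ decreases exponentially by (\ref{gap}). If some $f_j=0$, then $Y_j$
is a number that enters $H$ only through the term $Y_j^2$. In that case $K_+$
is $(4\pi s)^{-1/2}$ times a nonincreasing function. In particular,
(\ref{Lren}) directly covers a magnetic field at any angle to a spatial vector
${\bf b}$ of any length.

Next we return to Minkowski space-time. For a non-null field there is a frame
in which ${\bf E}$ and ${\bf B}$ both lie along the $z$ axis. Let $E$ and $B$
be their moduli. The required values of the parameters are
\begin{equation}
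f_1=|e|B,\qquad f_2=-i|e|E,\qquad u_1=b_x^2+b_y^2,\qquad u_2=b_z^2-b_0^2 .
\label{mink}
\end{equation}
To justify this continuation, let $s$, $f_j$ and $u_j$ be complex, with
\begin{equation}
|\arg s|\le\frac\pi4,\qquad|\arg f_js|\le\frac\pi4,\qquad
\bar b\equiv|u_1|^{1/2}+|u_2|^{1/2}.
\end{equation}
The points $\tau_l$ lie on the segment from $0$ to $s$, and the $\chi_p$
depend only on the real ratios $\tau_l/s$. Since
${\rm Re}\,f_j^2s^2\ge0$, Eq.~(\ref{Phi}) gives $|\Phi|\le\bar b^2|s|$.

Put $x_j={\rm Re}\,f_js\ge|f_js|/\sqrt2$. The identity between (\ref{spin})
and the Pfaffian persists by analyticity, and the modulus of (\ref{spin}) is
at most $4\bar b^{2n}\e^{x_1+x_2}$. Moreover,
$|\sinh f_js|\ge\sinh x_j$ and $\e^x/\sinh x\le2+1/x$. The $n$-th term of
$\kappa_1\kappa_2Z_+$ is therefore bounded by
\begin{equation}
\prod_j\Bigl(2|f_j|+\frac{\sqrt2}{|s|}\Bigr)\,\e^{\bar b^2|s|}\,
\frac{(2m\bar b|s|)^{2n}}{(2n)!}.
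\end{equation}
After summation over $n$, the integrand of (\ref{Lren}) falls at least as fast
as $\exp[-(m^2/\sqrt2-2m\bar b-\bar b^2)|s|]$. The rate is positive if
\begin{equation}
\bar b\le0.3\,m .
\label{dom}
\end{equation}

Under this condition we first turn the contour to the ray $\arg s=\pi/4$ at
real $f_j$, by Cauchy's theorem. We then decrease $\arg f_2$ from $0$ to
$-\pi/2$. The bounds hold throughout. Thus (\ref{Lren}), integrated along this
ray with the values (\ref{mink}), is the Minkowski lagrangian, including its
imaginary part. It converges absolutely for all $E$ and $B$, whether $b$ is
spacelike, timelike or lightlike. The same bounds show that ${\cal L}$ is
analytic in $u_1,u_2$, so that its expansion in powers of $b$ converges in the
domain (\ref{dom}).

\medskip
The order $b^{2N}$ receives contributions only from the terms of (\ref{Z})
with $n\le N$, and all their $\tau$ integrals are elementary. We carry out the
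calculation through $b^4$. Define
\begin{equation}
R_{jk}=\frac{\kappa_j-\kappa_k}{f_j^2-f_k^2},\qquad
R_{jj}=\frac{\partial\kappa_j}{\partial(f_j^2)},\qquad
r_j=\frac{s\kappa_j-1}{f_j^2}.
\end{equation}
The functions $c_j(\tau)=\cosh f_j(s-2\tau)/\cosh f_js$ satisfy
\[
\int_0^sc_j\,d\tau=\frac1{\kappa_j},\qquad
\int_0^sc_jc_k\,d\tau=\frac{f_j^2/\kappa_j-f_k^2/\kappa_k}{f_j^2-f_k^2}.
\]
In terms of them, $A_+=\sum_ju_jc_j$ and
$G=\sum_ju_j\kappa_j(1-c_j)/f_j^2$. Both are symmetric under
$\tau\to s-\tau$, so the term $n=1$ is
\begin{equation}
2m^2s\int_0^sd\tau\,A_+\e^{-2G}
=2m^2s\sum_j\frac{u_j}{\kappa_j}
-4m^2s\sum_{j,k}u_ju_k\frac{R_{jk}}{\kappa_j}+O(b^6).
\label{n1}
\end{equation}

In the term $n=2$ we may set $\Phi=0$. With $\Phi=0$, the whole series $Z_+$
is the expansion of $\tr\e^{-s(\Sigma+2mV)}/\tr\e^{-s\Sigma}$. The matrix
$\Sigma+2mV$ is bilinear in $\gamma_1,\dots,\gamma_5$. Its eigenvalues are
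$\pm\omega_1\pm\omega_2$, where $\omega_1^2,\omega_2^2$ are the roots of
\[
(\omega^2-f_1^2)(\omega^2-f_2^2)
=4m^2\bigl[u_1(\omega^2-f_2^2)+u_2(\omega^2-f_1^2)\bigr].
\]
By the product formula for the hyperbolic cosine, the ratio of traces is
\begin{equation}
\prod_{p=0}^\infty\Bigl(1+4m^2\sum_j\frac{u_j}{\nu_p^2+f_j^2}\Bigr),\qquad
\nu_p=\Bigl(p+\frac12\Bigr)\frac\pi s .
\end{equation}
Since $\sum_p(\nu_p^2+f_j^2)^{-1}=s/2\kappa_j$, its part of order $b^4$ is
\begin{equation}
2m^4s^2\Bigl(\sum_j\frac{u_j}{\kappa_j}\Bigr)^2
-4m^4s\sum_{j,k}u_ju_k\frac{R_{jk}}{\kappa_j\kappa_k}.
\label{n2}
\end{equation}

The first term of (\ref{n1}), after one integration by parts in $s$, gives the
lagrangian of order $b^2$,
\begin{equation}
{\cal L}^{(2)}=\frac1{4\pi^2}\int ds\,\e^{-sm^2}
\Bigl[u_1\Bigl(\frac{f_2^2}{\sinh^2f_2s}-\frac1{s^2}\Bigr)
+u_2\Bigl(\frac{f_1^2}{\sinh^2f_1s}-\frac1{s^2}\Bigr)\Bigr].
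\label{L2}
\end{equation}
This is the $b^2$ term in Eq.~(5.12) of Ref.~\cite{SR}. In an electric field
that integral was regarded there only as a means of generating the weak field
series. On our ray it converges.

For the next order we use $\partial_s\kappa_j=f_j^2-\kappa_j^2$, which implies
\[
2R_{jj}=\partial_sr_j=s-\kappa_jr_j,\qquad
(\kappa_1+\kappa_2)R_{12}=1-\partial_sR_{12}.
\]
By (\ref{n1}) and (\ref{n2}), the $b^4$ part of $\kappa_1\kappa_2Z_+/s$ is
then
\begin{multline}
2m^2u_1^2\kappa_2(m^2r_1-\partial_sr_1)
+2m^2u_2^2\kappa_1(m^2r_2-\partial_sr_2)\\
+4m^2u_1u_2\bigl(m^2s-1-2m^2R_{12}+\partial_sR_{12}\bigr).
\end{multline}
Multiply by $\e^{-sm^2}$ and integrate by parts. The boundary terms vanish,
and so does the integral of $(m^2s-1)\e^{-sm^2}$. We find
\begin{multline}
{\cal L}^{(4)}=\frac{m^2}{4\pi^2}\int ds\,\e^{-sm^2}\Bigl[
u_1^2\,\frac{f_1s\coth f_1s-1}{f_1^2}\,\frac{f_2^2}{\sinh^2f_2s}
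+u_2^2\,\frac{f_2s\coth f_2s-1}{f_2^2}\,\frac{f_1^2}{\sinh^2f_1s}\\
+2m^2u_1u_2\,\frac{f_1\coth f_1s-f_2\coth f_2s}{f_1^2-f_2^2}\Bigr].
\label{L4}
\end{multline}

In a weak field the three terms combine into a polynomial in the Euclidean
invariants, as they must:
\begin{equation}
{\cal L}^{(4)}=\frac{b^4}{12\pi^2}-\frac{e^2b^2}{90\pi^2m^4}
\bigl[(Fb)^2+5(\widetilde Fb)^2\bigr]+O(F^4).
\end{equation}
For a magnetic field and purely timelike $b$, the $B^2$ and $B^4$ terms of
(\ref{L4}) agree with Eq.~(25) of Ref.~\cite{CHY}.

In a purely electric field, with ${\cal E}=|e|E$, the contour passes above the
poles at $s=n\pi/{\cal E}$. The imaginary part of each integral is $-\pi$
times the sum of the residues. This gives half the vacuum decay rate per unit
volume, for any orientation of $b$:
\begin{multline}
{\rm Im}\,{\cal L}=\sum_{n=1}^\infty\e^{-n\pi m^2/{\cal E}}\Bigl[
\frac{{\cal E}^2}{8\pi^3n^2}+\frac{m^2u_1}{4\pi}
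+\Bigl(\frac{\pi n^2m^4}{12{\cal E}^2}-\frac{nm^2}{6{\cal E}}\Bigr)u_1^2\\
+\frac{m^4u_1u_2}{2\pi{\cal E}^2}+\frac{m^2u_2^2}{4\pi^2n{\cal E}}\Bigr]
+O(b^6).
\label{ImL}
\end{multline}
At $u_2=0$ the term $n=1$ is Eq.~(56) of Ref.~\cite{CHY}. The last two terms
describe the orientations not covered there. The component of $b$ along the
field and the time component first affect the rate at fourth order, and only
through $u_2=b_z^2-b_0^2$.

\medskip
Two limitations of these results should be stated.

Firstly, Eq.~(\ref{Lren}) is a convergent series, and we have not summed it in
closed form. In Minkowski space-time with an electric field or with $b_0\ne0$,
convergence of the proper time integral has been proved only under condition
(\ref{dom}). That condition is sufficient, and we do not claim that it is
optimal. Null fields, which have no frame of the type (\ref{mink}), are not
covered by the estimate.

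Secondly, Eqs.~(\ref{gap}) and (\ref{J}) assume a nondegenerate Euclidean
field. If $f_1f_2=0$ and $|b|\ge m$, the gap can close and the derivation of
(\ref{J}) does not apply. There is thus no conflict with the nonanalytic
contribution to the Chern-Simons coefficient that P\'erez-Victoria \cite{PV}
found for spacelike $b$ with $|b|>m$ by expanding around zero field. Nor does
(\ref{J}) remove the dependence of this coefficient on the regularization. It
shows that the value of Ref.~\cite{Si} is exact within its scheme. In contrast,
the field-dependent part of (\ref{Lren}) can be changed by gauge invariant
counterterms of dimension at most four only through charge renormalization.

\end{document}
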